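\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\col}[1]{\langle #1\rangle}
\newcommand{\op}{\mathrm{op}}

\title{Subgraph statistics and the Gibbs phase rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The typical structure of a large graph with finitely many prescribed subgraph densities is described by the graphons which maximize entropy under these constraints. In the models studied so far, the maximizer appears to be unique outside a lower-dimensional set of constraint values. Radin posed the problem of explaining this analogue of the Gibbs phase rule.

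We show that there is no such general rule, even if the exceptional set is only required to be null or meagre. With just two constraints, on the $4$-cycle and on the star with four edges, there is for every $N\geq 2$ an open set of values with exactly $N$ maximizers. Adding constraints does not help: there is an absolute constant $k_0$ such that every model which constrains finitely many connected graphs, including all those on at most $k_0$ vertices, has open sets with arbitrarily many maximizers. Analogous results hold for exponential random graphs.

Following an idea of Gishboliner, Shapira and Stagni, we use a linear inequality of subgraph densities to force a (generalized) quasirandom structure. Our inequalities force this structure only up to a twist which the constrained densities cannot detect.
\end{abstract}

\section{Introduction}

Extremal graph theory asks which combinations of subgraph densities can occur in a large graph. A companion question, studied systematically since the work of Chatterjee and Varadhan \cite{CV} and of Radin and Sadun \cite{RS1}, asks what \emph{most} graphs with given densities look like. See Radin's survey \cite{Radin} for an account of this area, and the book of Lov\'asz \cite{Lovasz} for the language of graph limits in which it is phrased.

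A \emph{graphon} is a symmetric measurable function $W\colon[0,1]^2\to[0,1]$. The density of a simple graph $F$ in $W$, and the \emph{entropy} of $W$, are
\[
t(F,W)=\int\prod_{ij\in E(F)}W(x_i,x_j)\prod_{i\in V(F)}dx_i,
\qquad
S(W)=\iint h(W(x,y))\,dx\,dy,
\]
where $h(p)=-p\log p-(1-p)\log(1-p)$. Two graphons are \emph{equivalent} if all their densities agree, and we always count graphons up to equivalence. The space of equivalence classes is compact in the cut metric, densities are continuous on it, and $S$ is upper semicontinuous \cite{CV,Lovasz}. A \emph{step graphon} is one which is constant on the products $P_i\times P_j$ for some finite partition of $[0,1]$ into \emph{parts} $P_i$. Step graphons are the limits of the generalized quasirandom graphs of Lov\'asz and S\'os \cite{LSos}.

Throughout, $\cF$ is a finite family of non-isomorphic graphs without isolated vertices, and $t_\cF(W)=(t(F,W))_{F\in\cF}$.

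\begin{definition}
An \emph{optimizer} at $\tau\in\RR^{\cF}$ is a graphon which maximizes $S(W)$ subject to $t_\cF(W)=\tau$.
\end{definition}

By the large deviation principle of \cite{CV}, all but an exponentially small fraction of the large graphs with densities close to $\tau$ are close to an optimizer \cite{RS1}. So the variational problem singles out a typical structure exactly when the optimizer is unique. For this reason uniqueness is part of the definition of a \emph{phase} in \cite{KRRS3}.

Uniqueness can fail at a phase transition. However, proofs and simulations in a range of models have suggested that it fails only on a set of lower dimension, in analogy with the Gibbs phase rule of thermodynamics. Explaining this is the first of the two basic open problems in \cite[Section 6]{Radin}, and the issue is raised again by Kenyon, Radin, Ren and Sadun \cite[Section 2]{KRRS3}. Radin also recalls that statistical mechanics has weak forms of the rule, in which the exceptional set is null or meagre. We state the question of whether there is a general principle behind these observations as follows. Since densities multiply over components, one constrains only connected graphs.

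\begin{problem}[cf.\ {\cite[Section 6]{Radin}}]\label{prob:gibbs}
Let $\cF$ be a finite family of connected graphs. Is the optimizer unique for all feasible $\tau$ outside a set of lower dimension? Is it at least unique outside a null set, or outside a meagre set?
\end{problem}

Earlier results are consistent with a positive answer. Uniqueness is known just above the Erd\H{o}s--R\'enyi curve in a wide class of two-constraint models \cite{KRRS2}. In the edge--triangle model it is also known in a region of edge density near $1/2$ \cite{NRS} and for near-extreme constraints \cite{RS2}. Non-uniqueness has been found along a curve in the edge--$2$-star model \cite{KRRS1}, and for claw-free graphs of small edge density \cite{PP}, which lie on the boundary of the feasible region. The recent paper \cite{ARW} treats general families $\cF$, but addresses Radin's other problem, on whether optimizers are step graphons. We know of no earlier example of non-uniqueness on an open set of constraints.

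Our first result answers all the questions in Problem \ref{prob:gibbs} in the negative, using two constraints. Split $[0,1]$ into equal intervals $P_1,\dots,P_q$, and let $\pi$ be a permutation of $[q]$ with $\pi^2=\mathrm{id}$. Denote by $W_\pi(a,b)$ the graphon which equals $a$ on the sets $P_i\times P_{\pi(i)}$ and $b$ elsewhere.

\begin{theorem}\label{thm:two}
Let $\cF=\{C_4,K_{1,4}\}$. For every $q\geq2$ there is a nonempty open set of pairs $(\tau_1,\tau_2)\in\RR^2$ at which the optimizers are precisely the graphons
\[
W_\pi\big(d+(q-1)\kappa,\;d-\kappa\big),
\qquad\text{where}\quad
d=\tau_2^{1/4},\quad \kappa=\Big(\frac{\tau_1-\tau_2}{q-1}\Big)^{1/4}>0,\quad \pi^2=\mathrm{id}.
\]
At each of these pairs there are exactly $\lfloor q/2\rfloor+1$ optimizers.
\end{theorem}

The starting point is an idea of Gishboliner, Shapira and Stagni \cite{GSS}. To construct an untestable graph property, they combined a lower bound on the density of $C_4$ with a quartic polynomial having a double root, and obtained one linear inequality of subgraph densities which forces quasirandomness. We do the same with an \emph{upper} bound on the density of $C_4$. The resulting inequality forces a graphon to be some $W_\pi(1,0)$, but says nothing about $\pi$. We then add a large multiple of this linear statistic to the entropy, and prove that the tie between the different $\pi$ survives exactly. For this last step we examine the rows of a maximizer, as is done in \cite{RS2} for the edge--triangle model.

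The optimizers in Theorem \ref{thm:two} have different triangle densities. One might therefore hope that the rule holds in every sufficiently rich model, for instance when all connected graphs up to some order are constrained. Our second result shows that it fails in all such models.

\begin{theorem}\label{thm:all}
There is an absolute constant $k_0$ with the following property. Let $\cF$ be any finite family of connected graphs which contains all connected graphs on $2,\dots,k_0$ vertices. Then for every $L\geq2$ there is a nonempty open set of vectors $\tau\in\RR^\cF$ at which there are exactly $2^L$ optimizers. They are step graphons whose parameters depend analytically on $\tau$.
\end{theorem}

In both theorems the maximum entropy is analytic on the open set, so it gives no sign of the coexistence.

For Theorem \ref{thm:all} we build a linear inequality which encodes a version of the parity construction of Cai, F\"urer and Immerman \cite{CFI}. It is a sum of squares of rooted densities, a device familiar from the theory of finitely forcible graphons \cite{LSz,CKM}. Only its coefficients, and not the graphs in it, depend on the size of the encoded structure. Two further arguments are needed. The first shows that entropy cannot be gained by destroying the symmetry of this structure. The second deals with the fact that a graphon forced in this way lies on the boundary of the feasible region, whereas we need an open set. We use the algebraic independence of logarithms to show that the entropy pushes the graphon into the interior.

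Our proofs also apply to \emph{exponential random graph models}, in which an $n$-vertex graph $G$ has probability proportional to $\exp(\frac{n^2}{2}\beta\cdot t_\cF(G))$. Chatterjee and Diaconis \cite{CD} proved that such a random graph is, with high probability, close to the set of maximizers of $S+\beta\cdot t_\cF$. The maximum value is convex in $\beta$, so for almost every $\beta$ all maximizers have the same vector $t_\cF$. They need not be the same graphon.

\begin{corollary}\label{cor:ergm}
Suppose that $\cF=\{C_4,K_{1,4}\}$, or that $\cF$ contains all graphs on at most $k_0$ vertices with no isolated vertex. Then for every $N$ there is a nonempty open set of $\beta\in\RR^\cF$ for which $S+\beta\cdot t_\cF$ has at least $N$ maximizers.
\end{corollary}

We pass from unconstrained to constrained maximization by the following observation.

\begin{fact}\label{fact:penalty}
Let $\Psi=S+g\circ t_\cF$ with $g$ continuous. If all maximizers of $\Psi$ have the same vector $t_\cF=\tau$, then they are precisely the optimizers at $\tau$.
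\end{fact}

Like Problem \ref{prob:gibbs}, our results concern the variational problem, which counts graphs only up to a factor $e^{o(n^2)}$. They do not decide whether the rule holds in the particular case of the edge--triangle model. We have not tried to optimize $k_0$.

\paragraph{Paper overview:}
Sections \ref{sec:two} and \ref{sec:all} treat Theorems \ref{thm:two} and \ref{thm:all} respectively, and can be read independently. Corollary \ref{cor:ergm} is derived at the end of Section \ref{sec:all}. We write $W_x=W(x,\cdot)$, identify a kernel with its integral operator on $L^2[0,1]$, and ignore null sets.

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

Fix $q\geq2$ and abbreviate $W_\pi=W_\pi(1,0)$. For a graphon $W$, let $d(x)=\int W_x$, so that $t(K_{1,4},W)=\int d^4$, and let $W^{(k)}$ be the kernel of the $k$th operator power of $W$. We begin with the linear inequality.

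\begin{lemma}\label{lem:ineq}
Every graphon satisfies
\[
t(C_4,W)-\frac{3q}{4}\,t(K_{1,4},W)\leq\frac1{4q^3},
\]
with equality if and only if $W$ is equivalent to some $W_\pi$.
\end{lemma}
\begin{proof}
Put $c=W^{(2)}$, so that $0\leq c(x,y)\leq d(x)$. Then
\[
t(C_4,W)=\iint c^2\leq\iint c(x,y)d(x)=\iint W(x,z)d(x)d(z)\leq\iint W(x,z)\frac{d(x)^2+d(z)^2}{2}=\int d^3 .
\]
The AM--GM inequality gives $d^3\leq\frac34qd^4+\frac14q^{-3}$, with equality only at $d=1/q$. This proves the bound. Each $W_\pi$ attains it, as its two densities are $q^{-3}$ and $q^{-4}$.

Suppose that equality holds. Then $d\equiv1/q$, and $c$ takes only the values $0$ and $1/q$. Since $\int c(x,y)\,dy=q^{-2}$, for each $x$ the set $\{y:c(x,y)=1/q\}$ has measure $1/q$. Now $c(x,y)=1/q$ holds exactly when $W_x(1-W_y)=W_y(1-W_x)=0$, that is, when $W_x=W_y$ and this function is $\{0,1\}$-valued. So $W$ is $\{0,1\}$-valued and has $q$ different rows, each occurring on a set of measure $1/q$. By symmetry it is a step graphon with these sets as parts. As $d\equiv1/q$, its matrix is a symmetric permutation matrix.
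\end{proof}

For $\lambda,\gamma>0$ set
\[
\Psi_{\lambda,\gamma}(W)=S(W)+\lambda\big(t(C_4,W)-\gamma\, t(K_{1,4},W)\big),
\qquad \delta=\delta(\lambda)=e^{-\lambda/(2q^2)},
\]
and let $\sigma(z)=1/(1+e^{-z})$. The next lemma records the first-order conditions for a maximum.

\begin{lemma}\label{lem:first}
Let $W$ maximize $\Psi_{\lambda,\gamma}$, and put
\begin{align*}
K(x,y)&=4W^{(3)}(x,y)-2\gamma\big(d(x)^3+d(y)^3\big),\\
g(x)&=4\|WW_x\|_2^2-\gamma d(x)^4-4\gamma\int W(x,y)d(y)^3\,dy .
\end{align*}
Then $W=\sigma(\lambda K)$, and $2\int h(W_x)+\lambda g(x)$ does not depend on $x$.
\end{lemma}
\begin{proof}
For a graphon $W'$ and small $\varepsilon>0$, the concavity of $S$ gives
\[
0\geq\Psi_{\lambda,\gamma}\big(W+\varepsilon(W'-W)\big)-\Psi_{\lambda,\gamma}(W)
\geq\varepsilon\Big(S(W')-S(W)+\lambda\iint K(W'-W)\Big)-O(\varepsilon^2).
\]
Thus $W$ maximizes $\iint (h(W')+\lambda KW')$, whose only maximizer is $\sigma(\lambda K)$.

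Next, let $f$ be bounded with mean zero, and replace the Lebesgue measure by $(1+\varepsilon f(x))\,dx$. After a change of variable this gives another graphon. The derivative of $\Psi_{\lambda,\gamma}$ at $\varepsilon=0$ is $\int f(x)\big(2\int h(W_x)+\lambda g(x)\big)dx$, and it must vanish for every such $f$.
\end{proof}

We describe a step graphon with $q$ parts by the vector $\alpha$ of their measures and the symmetric matrix $p$ of its values. For $0<\eta<1/(2q)$, let $D_\pi$ be the set of pairs $(\alpha,p)$ with
\[
\sum_i\alpha_i=1,\qquad |\alpha_i-1/q|<\eta,\qquad p_{i\pi(i)}\in(1-\delta,1),\qquad p_{ij}\in(0,\delta)\ \text{ for } j\neq\pi(i).
\]
This set is convex, and open in the hyperplane $\sum_i\alpha_i=1$.

\begin{lemma}\label{lem:locate}
Fix $\eta$. If $\lambda$ is large enough and $\gamma$ is close enough to $3q/4$, then every maximizer of $\Psi_{\lambda,\gamma}$ is equivalent to a step graphon in some $D_\pi$.
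\end{lemma}
\begin{proof}
Otherwise there is a sequence of counterexamples $W$ with $\lambda\to\infty$ and $\gamma\to3q/4$. All limits below refer to this sequence. Since $S$ is bounded, every limit point gives equality in Lemma \ref{lem:ineq}. Passing to a subsequence and rearranging, we may assume that $\|W-W_\pi\|_\square\to0$ for a fixed $\pi$. The difference $W-W_\pi$ has constant sign on each $P_i\times P_j$, so also $\|W-W_\pi\|_1\to0$.

By Lemma \ref{lem:first}, $g$ is within $O(1/\lambda)$ of its mean $4t(C_4,W)-5\gamma t(K_{1,4},W)$. Hence $q^3g(x)\to1/4$ uniformly. Let $u_i(x)$ be the average of $W_x$ on $P_i$. In the definition of $g(x)$, replace $W$ by $W_\pi$ on all edges not containing $x$. This shows that, uniformly in $x$,
\[
q^3g(x)=G(u(x))+o(1),\qquad\text{where}\quad G(u)=4\sum_iu_i^2-3s-\tfrac34s^4,\quad s=\sum_iu_i .
\]
On $[0,1]^q$ the function $G$ equals $1/4$ only at the standard unit vectors. Indeed, for $s>1$ we have $G\leq s-\frac34s^4<\frac14$. For $s<1$, the bound $\sum u_i^2\leq s^2$ gives
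\[
\tfrac14-G\geq\tfrac14(1-s)(1+13s-3s^2-3s^3)>0 .
\]
For $s=1$, equality requires $\sum u_i^2=1$.

By compactness, $u(x)$ is uniformly close to a standard unit vector. Let $Q_i$ be the set of $x$ for which this is the $\pi(i)$th one. Then $\|W_x-1_{P_{\pi(i)}}\|_1\to0$ uniformly on $Q_i$, and $Q_i\triangle P_i$ has measure $o(1)$. Since $W^{(3)}(x,y)=\langle W_x,WW_y\rangle$, we get, uniformly on $Q_i\times Q_j$,
\[
q^2K(x,y)\to\begin{cases}1&\text{if }j=\pi(i),\\-3&\text{otherwise.}\end{cases}
\]
So the values of $W=\sigma(\lambda K)$ eventually lie in the intervals required by $D_\pi$.

Finally, take $x,x'\in Q_i$. We have $|K(x,y)-K(x',y)|\leq C\|W_x-W_{x'}\|_1$ with $C=C(q)$. Also, $\sigma'\leq\delta$ between $\lambda K(x,y)$ and $\lambda K(x',y)$, because $\sigma'(z)\leq e^{-|z|}$. Therefore
\[
\|W_x-W_{x'}\|_1\leq C\lambda\delta\,\|W_x-W_{x'}\|_1 .
\]
As $\lambda\delta\to0$, eventually $W_x=W_{x'}$ for all such pairs. Then $W$ is a step graphon in $D_\pi$, a contradiction.
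\end{proof}

\begin{lemma}\label{lem:concave}
There is $\eta>0$ such that, for $\lambda$ large and $\gamma$ close to $3q/4$, the function $\Psi_{\lambda,\gamma}$ is strictly concave on each $D_\pi$.
\end{lemma}
\begin{proof}
Write $\Psi_{\lambda,\gamma}=\sum_{i,j}\alpha_i\alpha_jh(p_{ij})+\lambda T(\alpha,p)$, where $T$ is a polynomial. When $p$ is the matrix of $\pi$, we have $T=\sum_i(\alpha_i^2\alpha_{\pi(i)}^2-\gamma\alpha_i\alpha_{\pi(i)}^4)$. At $\alpha_i\equiv1/q$ and $\gamma=3q/4$, the second derivative of this expression in a direction $y$ is
\[
q^{-2}\Big(-5|y|^2+2\sum_iy_iy_{\pi(i)}\Big)\leq-3q^{-2}|y|^2 .
\]
Take $\eta$, $1/\lambda$ and $|\gamma-3q/4|$ small. By continuity, the second derivative of $\Psi_{\lambda,\gamma}$ on $D_\pi$ in a direction $(y,z)$ is at most
\[
-c\lambda|y|^2+C\lambda\big(|y||z|+|z|^2\big)+\sum_{i,j}\Big(C|y||z_{ij}||h'(p_{ij})|-\frac{c\,z_{ij}^2}{p_{ij}(1-p_{ij})}\Big),
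\]
where $c,C>0$ depend only on $q$. Applying AM--GM to the mixed terms bounds this by
\[
(C'-c\lambda)|y|^2+\sum_{i,j}\Big(C'\lambda^2+C'h'(p_{ij})^2-\frac{c}{p_{ij}(1-p_{ij})}\Big)z_{ij}^2 .
\]
Here $p_{ij}(1-p_{ij})<\delta$, which is exponentially small in $\lambda$, while $|h'(p)|\leq\log\frac1{p(1-p)}$. So all coefficients are negative for large $\lambda$.
\end{proof}

It remains to exhibit a critical point in each $D_\pi$ and to compare them.

\begin{proof}[Proof of Theorem \ref{thm:two}]
For $0<b<a<1$ put $d=(a+(q-1)b)/q$ and $\kappa=(a-b)/q$. The graphon $W=W_\pi(a,b)$ equals $d+\kappa(qW_\pi-1)$. The kernel $qW_\pi-1$ annihilates constants and acts as an involution on the mean-zero step functions. Hence $W^{(3)}=d^3+\kappa^3(qW_\pi-1)$, and for every $x$,
\begin{equation}\label{eq:values}
\|WW_x\|_2^2=t(C_4,W)=d^4+(q-1)\kappa^4,\qquad t(K_{1,4},W)=d^4,\qquad \int h(W_x)=\frac{h(a)+(q-1)h(b)}q .
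\end{equation}
None of these quantities depends on $x$ or on $\pi$. In particular, the partial derivatives of $\Psi_{\lambda,\gamma}$ with respect to the $\alpha_i$, which were computed in Lemma \ref{lem:first}, are all equal. Thus $W$ is a critical point among step graphons with $q$ parts provided that $W=\sigma(\lambda K)$, that is,
\begin{equation}\label{eq:ab}
a=\sigma\Big(4\lambda\big((1-\gamma)d^3+(q-1)\kappa^3\big)\Big),\qquad
b=\sigma\Big(4\lambda\big((1-\gamma)d^3-\kappa^3\big)\Big).
\end{equation}

At $(a,b,\gamma)=(1,0,3q/4)$ the two arguments of $\sigma$ are $\lambda/q^2$ and $-3\lambda/q^2$. So for $\lambda$ large and $\gamma$ close to $3q/4$, the right-hand sides map the square $[1-\delta,1]\times[0,\delta]$ into its interior. Brouwer's theorem then gives a solution of \eqref{eq:ab} in the interior. Let $\Omega$ be a nonempty open set of pairs $(\lambda,\gamma)$ for which this holds together with Lemmas \ref{lem:locate} and \ref{lem:concave}.

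Take $(\lambda,\gamma)\in\Omega$ and any such solution $(a,b)$. By Lemma \ref{lem:concave}, $W_\pi(a,b)$ is the unique maximizer of $\Psi_{\lambda,\gamma}$ on $D_\pi$. By \eqref{eq:values}, the maximum is the same for all $\pi$. Lemma \ref{lem:locate} now shows that
\begin{equation}\label{eq:max}
\text{the maximizers of $\Psi_{\lambda,\gamma}$ are precisely the graphons $W_\pi(a,b)$ with $\pi^2=\mathrm{id}$.}
\end{equation}
By Fact \ref{fact:penalty}, these are the optimizers at $\tau=(d^4+(q-1)\kappa^4,\,d^4)$.

We check that these vectors $\tau$ fill an open set. For any $0<b<a<1$, the equations \eqref{eq:ab} determine $(\lambda,\gamma)$ continuously: they give $4q\kappa^3\lambda=\sigma^{-1}(a)-\sigma^{-1}(b)$, and then either equation gives $\gamma$. So the pairs $(a,b)$ with $(\lambda,\gamma)\in\Omega$ and $\max(1-a,b)<\delta(\lambda)$ form a nonempty open set. The map $(a,b)\mapsto\tau$ is open, as $d,\kappa>0$.

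Finally, if $\pi$ has $f$ fixed points then $t(K_3,W_\pi(a,b))=d^3+(f-1)\kappa^3$. Involutions with the same $f$ are conjugate and give equivalent graphons. So the number of optimizers is the number of possible values of $f$, namely $\lfloor q/2\rfloor+1$.
\end{proof}

Let us explain the choice of $C_4$ and $K_{1,4}$. It is a classical observation that homomorphism counts from bipartite graphs do not distinguish graphs with isomorphic bipartite double covers (cf.\ \cite{Lov71}). For graphons, the simplest such pair consists of two equal cliques and one balanced complete bipartite graph. So we looked for bipartite constraints which favour several equal cliques. Rewarding $4$-cycles produces cliques, and a clique of measure $\alpha$ earns $\alpha^4$. To keep the cliques from merging, the penalty has to grow faster than this, and $K_{1,4}$ is the smallest star for which it does.

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

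We first describe the kind of inequality that we use. A \emph{rooted statistic} $R$ is a linear combination of simple graphs, each with two distinct \emph{non-adjacent} roots. It assigns to a graphon $W$ the function $R_W(x,y)$ obtained by placing the roots at $x,y$ and integrating over the other vertices. Roots may be isolated, so this includes functions of one variable and constants. The \emph{order} of $R$ is the largest number of vertices in its graphs.

Gluing two such graphs at their roots creates no multiple edge, so pointwise products of rooted statistics are rooted statistics. In particular, if $R$ is a finite vector of rooted statistics of order at most $k$, then
\[
\phi(W):=\iint|R_W(x,y)|^2\,dx\,dy
\]
is a linear combination of densities of graphs on at most $2k$ vertices. The linear inequality $\phi(W)\leq0$ encodes the identity $R_W=0$.

Let $\Theta_m$ be the space of parameters $\theta=(\alpha,p)$ of step graphons with $m$ parts, where $\alpha_i>0$, $\sum\alpha_i=1$ and $0<p_{ij}<1$. Write $R(\theta)$ for the list of values of $R$ on all pairs of parts. For $u\in[0,1]^m$, write $R(\theta;u)$ for the list of values obtained when the second root runs over the parts and the first root is an extra vertex, joined to part $j$ with weight $u_j$. Both lists are polynomial in their arguments. If $u$ is the $i$th row of $p$, then $R(\theta;u)$ is the $i$th row of $R(\theta)$.

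\begin{definition}\label{def:simple}
A point $\theta_0\in\Theta_m$ with distinct rows $w_1,\dots,w_m$ is a \emph{simple zero} of $R$ if $R(\theta_0)=0$ and
\begin{enumerate}
\item[(a)] the map $\theta\mapsto R(\theta)$ has injective derivative at $\theta_0$;
\item[(b)] the map $u\mapsto R(\theta_0;u)$ vanishes on $[0,1]^m$ only at $w_1,\dots,w_m$, and has injective derivative at each of these points.
\end{enumerate}
\end{definition}

The next lemma says that entropy can move a simple zero, but cannot split its parts or create new ones.

\begin{lemma}\label{lem:rigid}
Suppose that the graphons with $\phi=0$ are, up to equivalence, a finite nonempty set of simple zeros in $\Theta_m$. Fix $\cF$ and a neighbourhood of this set in $\Theta_m$. If $\lambda$ is large enough, then for every $\xi\in\RR^\cF$ with $|\xi|\leq1$, every maximizer of
\[
\Psi=S+\xi\cdot t_\cF-\lambda\phi
\]
is equivalent to a step graphon in this neighbourhood.
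\end{lemma}
\begin{proof}
Suppose not, and take a sequence of counterexamples $W$ with $\lambda\to\infty$. Below, $c,C$ denote positive constants which do not depend on the term of the sequence, and $\|\cdot\|$ is the $L^2$ norm. Comparison with a zero of $\phi$ gives $\phi(W)\leq C/\lambda$. So we may assume that $\|W-W_0\|_\square\to0$, where $W_0$ is a simple zero with parameters $\theta_0$, parts $P_i$ and rows $w_i$. The convergence also holds in operator norm, because $\|Z\|_{\op}^4\leq t(C_4,Z)\leq4\|Z\|_\square$ for symmetric kernels with $|Z|\leq1$ \cite{Lovasz}.

\medskip\noindent\emph{Choosing a partition.}
Let $u^0(x)$ be the vector of averages of $W_x$ over $P_1,\dots,P_m$. Put $x$ in $Q_i$ if $w_i$ is the row nearest to $u^0(x)$, breaking ties by index. Since $u^0\to w_i$ in $L^2(P_i)$, the measure of $P_i\triangle Q_i$ tends to $0$. Hence the vector $u(x)$ of averages of $W_x$ over $Q_1,\dots,Q_m$ satisfies $u-u^0\to0$ uniformly, and
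\begin{equation}\label{eq:far}
|u(x)-w_j|\geq c\qquad\text{for }x\in Q_i,\ j\neq i .
\end{equation}
Let $\overline W$ be obtained by averaging $W$ over the sets $Q_i\times Q_j$. Its parameters $\theta$ tend to $\theta_0$; denote its rows by $p_i$. Set
\[
Z=W-\overline W,\quad \zeta=\|Z\|,\quad \eta=\|Z\|_{\op},\quad \rho^2=\sum_i\int_{Q_i}|u(x)-p_i|^2dx,\quad \kappa=\rho^2+\eta\zeta^2 .
\]
Then $\eta\to0$, $\rho\leq C\eta$ and $\eta\leq\zeta\leq1$, so $\kappa\leq C\eta\zeta$. We get a contradiction by showing that eventually $\zeta=0$.

\medskip\noindent\emph{Counting.}
Let $B$ be a simple graph with at least one edge. Let $I(B)$ be the integral of $\prod_{ab\in E(B)}Z(x_a,x_b)$, with each variable confined to a prescribed set $Q_i$. Let $I_x(B)$ be the same integral with one vertex $v$ fixed at $x$. We claim that if $v$ has degree at least $j$ and some edge $ab$ avoids $v$, then
\begin{equation}\label{eq:basic}
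|I_x(B)|\leq\eta\|Z_x\|^j .
\end{equation}
Indeed, when all variables except $x_a,x_b$ are fixed, the factors involving these two have the form $f(x_a)Z(x_a,x_b)g(x_b)$. Their integral is at most $\eta\|f\|\|g\|$ in absolute value. Each of $j$ chosen neighbours of $v$ now contributes a factor at most $\|Z_x\|$, either through $\|f\|$ or $\|g\|$, or when its own variable is integrated.

It follows that
\begin{equation}\label{eq:count}
|I(B)|\leq\kappa,\qquad\text{and}\qquad \Big(\int |I_x(B)|^2dx\Big)^{1/2}\leq C\eta\zeta\quad\text{if some edge avoids }v .
\end{equation}
For the first bound we may take $B$ connected. A single edge gives $0$, and a larger star gives at most $\rho^2$. Any other $B$ gives at most $\eta\zeta^2$, by \eqref{eq:basic} with $j=2$. The second bound follows from \eqref{eq:basic} with $j=1$, or from the first bound if $v$ is isolated.

Let $\widehat R$ be $R_W$ averaged over the sets $Q_j$ in the second variable, and let $\overline R$ be $R_W$ averaged in both variables. For $y\in Q_j$, let $R^*(x,y)$ be the $j$th entry of $R(\theta;u(x))$. Substitute $W=\overline W+Z$ on every edge and expand. Once each variable is confined to a part, the factors $\overline W$ are constants, so \eqref{eq:count} applies. In $\widehat R$, the terms in which every $Z$-edge contains the first root add up to $R^*$. We obtain
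\begin{equation}\label{eq:errors}
|t_\cF(W)-t_\cF(\overline W)|\leq C\kappa,\qquad \|\overline R-R_{\overline W}\|\leq C\kappa,\qquad \|\widehat R-R^*\|\leq C\eta\zeta .
\end{equation}

\medskip\noindent\emph{Using condition (b).}
For $x\in Q_i$ we have $|R(\theta;u(x))-R(\theta;p_i)|\geq c|u(x)-p_i|$. If $u(x)$ lies in a small fixed ball around $w_i$, this follows from the injectivity of the derivative. Otherwise $u(x)$ is bounded away from all the rows $w_j$ by \eqref{eq:far}, so $R(\theta;u(x))$ is bounded away from $0$, while $R(\theta;p_i)\to0$. Therefore $\|R^*-R_{\overline W}\|\geq c\rho$. Together with \eqref{eq:errors} this gives $\rho\leq C\|\widehat R-\overline R\|+C\eta\zeta$, and hence
\begin{equation}\label{eq:kappa}
\kappa\leq C\|\widehat R-\overline R\|^2+C\eta\zeta^2 .
\end{equation}

\medskip\noindent\emph{Using condition (a).}
Put $\Phi=S+\xi\cdot t_\cF$ and $e=\|R_{\overline W}\|$. By (a), $|\theta-\theta_0|\leq Ce$, and $\Phi$ is Lipschitz near $\theta_0$. Since $\Psi(W)\geq\Psi(\overline W)$ and $\Psi(W)\geq\Psi(W_0)=\Phi(W_0)$, we get
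\[
\Phi(\overline W)-\Psi(W)\leq\min(\lambda e^2,Ce).
\]
The right-hand side is a $2C$-Lipschitz function of $e\geq0$, whatever the value of $\lambda$. So \eqref{eq:errors} yields
\begin{equation}\label{eq:upper}
\Phi(\overline W)-\lambda\|\overline R\|^2\leq\Psi(W)+C\kappa .
\end{equation}

We now combine these estimates. As $h''\leq-4$, we have $S(W)\leq S(\overline W)-2\zeta^2$. Averaging is an orthogonal projection, so $\phi(W)\geq\|\overline R\|^2+\|\widehat R-\overline R\|^2$. Using \eqref{eq:errors}, \eqref{eq:upper} and \eqref{eq:kappa} in turn,
\begin{align*}
\Psi(W)&\leq\Phi(\overline W)-2\zeta^2+C\kappa-\lambda\|\overline R\|^2-\lambda\|\widehat R-\overline R\|^2\\
&\leq\Psi(W)-(2-C\eta)\zeta^2-(\lambda-C)\|\widehat R-\overline R\|^2 .
\end{align*}
Since $\eta\to0$ and $\lambda\to\infty$, eventually $\zeta=0$.
\end{proof}

We turn to the structure to be encoded, a variant of the construction in \cite{CFI}. Fix $L\geq2$ and $n\geq5$, and put $M=Ln$ and $m=8M$. Identify $\ZZ_M$ with $\{0,\dots,M-1\}$. The \emph{base graph} on $\ZZ_M$ has an edge $(v,j)$ joining $v$ to $v+jL$, for each $v$ and each $j\in\{1,2\}$. It has $L$ components. Each is the square of an $n$-cycle, and so stays connected when any two vertices are deleted.

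Let $\ell_1,\ell_2,\ell_{-1},\ell_{-2}$ be the linear forms $z_1,\ z_2,\ z_3,\ z_1+z_2+z_3$ on $\FF_2^3$. Together they identify $\FF_2^3$ with the even subsets of the four edges at a vertex $v$, where $\ell_j$ corresponds to the edge leading to $v+jL$.

Let $V=\ZZ_M\times\FF_2^3$, and call the sets $\{v\}\times\FF_2^3$ \emph{fibres}. A \emph{twist} is a function $\omega$ from the edges of the base graph to $\FF_2$. Its \emph{parities} are its sums over the $L$ components. Given $\omega$, we colour the unordered pairs of (possibly equal) elements of $V$. The pair $\{(v,z),(v',z')\}$ gets the colour
\[
\begin{array}{ll}
\col{z+z'}&\text{if }v'=v,\\[2pt]
\col{j,\ \ell_j(z)+\ell_{-j}(z')+\omega(v,j)}&\text{if }v'=v+jL,\ j\in\{1,2\},\\[2pt]
\star&\text{if }v'=v+1.
\end{array}
\]
We identify these $8+4+1$ colours with the numbers $1,\dots,13$, and give all remaining pairs the colour $0$. The result is a symmetric $V\times V$ matrix $A_\omega$. The \emph{label} of a pair consists of $\{v,v'\}$ together with its colour. The number of pairs with a given label does not depend on $\omega$. A \emph{translation} is a permutation of $V$ of the form $(v,z)\mapsto(v,z+z_v)$.

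\begin{lemma}\label{lem:cfi}
\begin{enumerate}
\item[(i)] Some translation carries $A_\omega$ to $A_{\omega'}$ if and only if $\omega$ and $\omega'$ have the same parities.
\item[(ii)] The group $\Gamma$ of translations preserving $A_\omega$ is transitive on the pairs with any given label.
\item[(iii)] On any union of fewer than $n$ fibres, $A_\omega$ agrees with a translate of $A_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Translating one fibre changes $\omega$ on an even set of edges at the corresponding vertex, and every even set can occur. Such moves preserve the parities. By connectivity, a sequence of them can change $\omega$ on any two edges of a component and nowhere else. This proves (i).

The elements of $\Gamma$ correspond to the edge sets of the base graph in which all degrees are even. For (ii), we must show that prescribed even sets of edges at one or two vertices, which agree on the edge between them if there is one, extend to such an edge set. In each component the prescribed edges leave an even number of vertices of odd degree, and the given vertices are not among them. Join these in pairs by paths avoiding the given vertices, and add the paths modulo $2$.

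For (iii), choose in each component a vertex whose fibre is not in the union. By (i), we can translate so that $\omega$ is supported on edges at the chosen vertices.
\end{proof}

Let $\cM$ be the affine space with coordinates $\alpha_v$ for $v\in\ZZ_M$, where $\sum\alpha_v=1$, and $p_o$ for each label $o$. Given $\omega$, a point $\theta\in\cM$ with $\alpha_v>0$ and $0<p_o<1$ defines a step graphon $W_\omega(\theta)$ with parts indexed by $V$. The part $(v,z)$ has measure $\alpha_v/8$, and a pair with label $o$ has value $p_o$. By Lemma \ref{lem:cfi}(ii), these are exactly the $\Gamma$-invariant points of $\Theta_m$. Conditioning on the fibres to which the vertices of a graph are mapped, and applying Lemma \ref{lem:cfi}(iii), we see that
\begin{equation}\label{eq:blind}
S(W_\omega(\theta))\ \text{ and }\ t(F,W_\omega(\theta))\ \text{ do not depend on $\omega$, whenever }|V(F)|<n .
\end{equation}

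Put $f(v,v')=14(v+v')+28Mvv'$, computed in the integers. For a label $o$ with colour $c$ and fibres $v,v'$, let $k_o=c+f(v,v')$. This integer determines $c$, $v+v'$ and $vv'$, so different labels have different $k_o$. Fix $\varepsilon>0$ with $\varepsilon k_o<1/3$ for all $o$. For $\nu\in(1/3,1/2)$, let $\theta^\nu\in\cM$ be the point
\[
\alpha_v=1/M,\qquad p_o=\nu+\varepsilon k_o .
\]
The following lemma supplies the linear inequality. Its key feature is that the order does not grow with $L$ or $n$.

\begin{lemma}\label{lem:encode}
There is a vector $R$ of rooted statistics, of order bounded by an absolute constant, such that $R_W=0$ if and only if $W$ is equivalent to some $W_\omega(\theta^\nu)$. Each of these graphons is a simple zero. Moreover, $R_W$ depends on $W$ and $\nu$ only through $W-\nu$.
\end{lemma}
\begin{proof}
Every row of every $A_\omega$ has the same multiset of $56$ nonzero entries. The rows are distinct, since the colour $\col0$ occurs exactly on the diagonal. By Cauchy--Schwarz, the off-diagonal entries of $A_\omega^2$ are nonnegative integers smaller than its common diagonal entry, which is an absolute constant. So a fixed polynomial $Q$, applied entrywise, sends $A_\omega^2$ to the identity matrix.

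For kernels $X,Y$ write $(X\circ Y)(x,y)=m\int X(x,z)Y(z,y)\,dz$. On step functions with $m$ equal parts this is the matrix product. All other products below are pointwise.

Given a graphon $W$, put $U=W-\nu$. If $W=W_\omega(\theta^\nu)$ and $x$ lies over $v\in\ZZ_M$, then $\int U_x$ is a non-constant affine function of $v$, the same for all $\omega$. For general $W$, let $r(x)$ be the inverse affine function applied to $\int U_x$. Define
\[
\Delta(x,y)=r(y)-r(x),\qquad X=\frac U\varepsilon-f(r(x),r(y)),\qquad E=Q(X\circ X),\qquad \widetilde X=E\circ X\circ E .
\]
Although $U$ and $X$ involve an edge between the roots, their $\circ$-products do not. Thus $\Delta$, $E$ and $\widetilde X$ are rooted statistics.

For a colour $c$, let $\chi_c$ be the polynomial in $\widetilde X$ of degree $13$ which is $1$ at $c$ and $0$ at the other colours. Put $N_1=\chi_\star$ and $N_{jL}=\chi_{\col{j,0}}+\chi_{\col{j,1}}$ for $j=1,2$. For $s\in\{1,L,2L\}$, let $D_s=\{s,\,s-M,\,-s,\,M-s\}$. Let $g_s$ be a polynomial of degree at most $3$ which is $1$ at the first two of these numbers and $0$ at the last two. We let $R$ consist of the differences between the two sides of the following identities, for all $z,z'\in\FF_2^3$, $s\in\{1,L,2L\}$, $j\in\{1,2\}$ and $b\in\FF_2$:
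\begin{gather}
E^2=E,\qquad m\textstyle\int E(x,y)\,dy=1,\qquad E\circ E=E,\label{eq:I1}\\
U\circ U=U\circ E\circ U,\qquad U\circ E=E\circ U\circ E,\label{eq:I2}\\
\textstyle\prod_{c=0}^{13}(\widetilde X-c)=0,\qquad \chi_{\col0}=E,\qquad \chi_{\col z}\circ\chi_{\col{z'}}=\chi_{\col{z+z'}},\label{eq:I3}\\
\chi_{\col z}\Delta=0,\quad N_s\textstyle\prod_{a\in D_s}(\Delta-a)=0,\quad m\int N_s\,g_s(\Delta)\,dy=8,\quad \int r=\frac{M-1}2,\label{eq:I4}\\
g_{jL}(\Delta)\big(\chi_{\col z}\circ\chi_{\col{j,b}}\circ\chi_{\col{z'}}-\chi_{\col{j,\,b+\ell_j(z)+\ell_{-j}(z')}}\big)=0 .\label{eq:I5}
\end{gather}
Only the coefficients depend on $L$, $n$, $\varepsilon$ and $\nu$, so the order is bounded. Everything is expressed through $U$. For $W=W_\omega(\theta^\nu)$ we have $X=\widetilde X=A_\omega$ and $E$ is the identity matrix, so the identities hold by the definition of $A_\omega$.

\medskip\noindent\emph{The zeros of $R$.}
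Suppose that $W$ satisfies the identities. By \eqref{eq:I1}, $E$ is a symmetric $\{0,1\}$-valued kernel whose neighbourhoods have measure $1/m$. The neighbourhoods of $x$ and $y$ coincide if $E(x,y)=1$, and are disjoint otherwise. So there is a partition into $m$ equal parts such that $E(x,y)=1$ exactly when $x$ and $y$ are in the same part. If $\Pi$ denotes averaging over these parts, then \eqref{eq:I2} gives $U(I-\Pi)U=0$, and so $U=\Pi U$. Hence $W$, $r$ and $X=\widetilde X$ are step functions on this partition.

By \eqref{eq:I3}, $X$ colours the pairs of parts. The $\chi_{\col z}$ are symmetric $\{0,1\}$-matrices with disjoint supports whose squares are the identity. They are therefore permutation matrices, and they define a free action of $\FF_2^3$ on the parts. Call its $M$ orbits fibres. By \eqref{eq:I4}, $r$ is constant on each fibre, and from each part there is a pair of colour $\star$ along which $r$ changes by $1$ or by $1-M$.

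Following $M-1$ such pairs, we meet $M$ values of $r$ which are distinct modulo $M$. So we meet all the fibres, and the next step returns to the first one. The $M$ increments add up to zero, so exactly one of them is $1-M$. The condition on $\int r$ now shows that $r$ numbers the fibres by $0,\dots,M-1$.

The two middle identities in \eqref{eq:I4} then say that $N_s=1$ exactly on the pairs whose fibres differ by $\pm s$ modulo $M$. Choose an origin in each fibre, and let $\col{j,\omega(v,j)}$ be the colour between the origins of $v$ and $v+jL$. By \eqref{eq:I5}, $X=A_\omega$. Thus $W$ is equivalent to $W_\omega(\theta^\nu)$.

\medskip\noindent\emph{Simplicity.}
The rows of $W_\omega(\theta^\nu)$ are distinct, because its values determine the colours. To check (a), take a tangent vector along which $R$ has derivative zero, and denote derivatives by dots. The first identity in \eqref{eq:I1} gives $(2E-1)\dot E=0$, so $\dot E=0$. The second then gives $\dot\alpha=0$. It follows that $\widetilde X$ and $X$ have the same derivative, which vanishes because the polynomial in \eqref{eq:I3} has simple roots. In the same way, \eqref{eq:I4} gives $\dot\Delta=0$ on the pairs of colour $\star$. These pairs connect $V$, so $\dot r$ is constant, and the condition on $\int r$ gives $\dot r=0$. Hence $\dot U=0$, and the tangent vector is zero.

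To check (b), let $*$ be the extra vertex, with row $u$. The first two identities in \eqref{eq:I1} and the second one in \eqref{eq:I2} become
\[
E(*,y)^2=E(*,y),\qquad \sum_yE(*,y)=1,\qquad u_y-\nu=\sum_xE(*,x)U(x,y).
\]
They force $u$ to be a row of $W_\omega(\theta^\nu)$. At such a row, differentiating the first gives $\dot E(*,\cdot)=0$, and differentiating the third then gives $\dot u=0$.
\end{proof}

Let $k_0$ be twice the bound on the order in Lemma \ref{lem:encode}, and let $\phi$ be the sum of squares associated with this $R$. Given $\cF$, let $k\geq k_0$ bound the number of vertices of its members. From now on, $n\geq5$ is larger than the total number of vertices in all the non-isomorphic graphs on at most $k$ vertices. By \eqref{eq:blind}, we may regard $S$, $t_\cF$ and $\phi$ as functions of $\theta\in\cM$ which do not depend on $\omega$.

By condition (a) of Definition \ref{def:simple}, the Hessian $H$ of $\phi$ on $\cM$ at $\theta^\nu$ is positive definite. By the last assertion of Lemma \ref{lem:encode}, it does not depend on $\nu$. Apply the implicit function theorem to the equation $\nabla\phi=\lambda^{-1}\nabla(S+\xi\cdot t_\cF)$. For large $\lambda$ and $|\xi|\leq1$, it gives a critical point $\theta(\lambda,\xi)\in\cM$ of $\Psi=S+\xi\cdot t_\cF-\lambda\phi$. This point is analytic in $\xi$, tends to $\theta^\nu$ uniformly as $\lambda\to\infty$, and satisfies
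\begin{equation}\label{eq:drift}
\theta(\lambda,0)=\theta^\nu+\lambda^{-1}H^{-1}\nabla S(\theta^\nu)+O(\lambda^{-2}).
\end{equation}

\begin{lemma}\label{lem:tie}
Fix $\nu$. For large $\lambda$ and all $|\xi|\leq1$, the maximizers of $\Psi$ are precisely the graphons $W_\omega(\theta(\lambda,\xi))$. There are exactly $2^L$ of them, and they have the same vector $t_\cF$.
\end{lemma}
\begin{proof}
Take closed Euclidean balls in $\Theta_m$, of a common small radius, around the points $W_\omega(\theta^\nu)$. The Hessian of $\phi$ is positive definite on them, so for large $\lambda$ the function $\Psi$ is strictly concave on each ball and has a unique maximizer there. The group $\Gamma$ permutes coordinates, fixes the centre and preserves $\Psi$. So this maximizer is $\Gamma$-invariant, that is, it comes from $\cM$. It is therefore the critical point $W_\omega(\theta(\lambda,\xi))$. By \eqref{eq:blind}, the values of $\Psi$ and $t_\cF$ at this point do not depend on $\omega$. By Lemmas \ref{lem:rigid} and \ref{lem:encode}, every global maximizer is equivalent to a point of one of the balls. This identifies the maximizers.

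Twists with the same parities give equivalent graphons, by Lemma \ref{lem:cfi}(i). Conversely, equivalent step graphons with distinct rows differ by a permutation of their parts \cite[Chapter 5]{Lovasz}. A permutation carrying $W_\omega(\theta^\nu)$ to $W_{\omega'}(\theta^\nu)$ preserves labels. It therefore preserves each fibre and the differences within it, so it is a translation. Hence different parities give inequivalent centres, and thus inequivalent maximizers if the radius is small enough.
\end{proof}

To reach an open set of constraints we need one more lemma. This is where we use the parameter $\nu$ and the fact that the numbers $k_o$ are distinct.

\begin{lemma}\label{lem:rank}
If the graphs in $\cF$ are connected, then there is $\nu$ such that, for all large $\lambda$, the derivative of $t_\cF\colon\cM\to\RR^\cF$ at $\theta(\lambda,0)$ is surjective.
\end{lemma}
\begin{proof}
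The map $t_\cF$ is polynomial. We first show that its derivative is surjective somewhere. Place disjoint copies of all graphs $G$ on at most $k$ vertices on $\ZZ_M$, and set $\alpha_v=1/M$. Let $p_o=y_G$ if the two fibres of $o$ form an edge of the copy of $G$, and $p_o=0$ otherwise. For connected $F$ this gives
\[
t(F,\cdot)=M^{-|V(F)|}\sum_G\hom(F,G)\,y_G^{|E(F)|} .
\]
At $y\equiv1$, the Jacobian with respect to $y$ is the matrix $(\hom(F,G))$ with its rows rescaled. These rows are independent. Indeed, classifying homomorphisms by their image writes the full matrix $(\hom(F,G))$, over all graphs on at most $k$ vertices, as a product of two triangular matrices with nonzero diagonals \cite[Chapter 5]{Lovasz}. So some $|\cF|\times|\cF|$ minor $P$ of the Jacobian of $t_\cF$ is a nonzero polynomial on $\cM$.

Next we show that the coordinates of $\nabla S(\theta^\nu)$, as functions of $\nu$, are algebraically independent over $\RR(\nu)$. The functions
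\[
a_o=\log(\nu+\varepsilon k_o),\qquad b_o=\log(1-\nu-\varepsilon k_o)
\]
have pairwise distinct branch points. Analytic continuation in $\nu$ can therefore add arbitrary integer multiples of $2\pi i$ to them independently. A polynomial relation among them would survive all these shifts, so it must be trivial.

Now $\partial S/\partial p_o$ is a positive multiple of $b_o-a_o$. Treating the $\alpha_v$ as free variables, $\partial S/\partial\alpha_v$ is a positive combination of the terms $h(p_o)=p_o(b_o-a_o)-b_o$, over the labels $o$ involving $v$. Among these is the diagonal label of the fibre $v$, which involves no other fibre. So all these partial derivatives are linearly independent linear forms in the $a_o,b_o$ over $\RR(\nu)$, and hence are algebraically independent. Restricting to $\sum\alpha_v=1$ replaces the derivatives $\partial S/\partial\alpha_v$ by $M-1$ independent differences, which preserves this property.

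Write $P(\theta^\nu+H^{-1}y)=\sum_jP_j(\nu,y)$, where the polynomial $P_j$ is homogeneous of degree $j$ in $y$. Take the least $j$ with $P_j\neq0$. By algebraic independence there is $\nu\in(1/3,1/2)$ with $P_j(\nu,\nabla S(\theta^\nu))\neq0$. For this $\nu$, \eqref{eq:drift} gives
\[
P(\theta(\lambda,0))=\lambda^{-j}P_j(\nu,\nabla S(\theta^\nu))+O(\lambda^{-j-1}),
\]
which is nonzero for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Take $\nu$ from Lemma \ref{lem:rank}, and fix a large $\lambda$. The function $\phi$ is a polynomial in the densities of connected graphs on at most $k_0$ vertices, so $\Psi-S$ is a polynomial in $t_\cF$. By Lemma \ref{lem:tie} and Fact \ref{fact:penalty}, for $|\xi|\leq1$ there are exactly $2^L$ optimizers at $\tau(\xi):=t_\cF(\theta(\lambda,\xi))$, namely the graphons $W_\omega(\theta(\lambda,\xi))$.

Let $J$ be the Jacobian of $t_\cF$ and let $-G$ be the Hessian of $S-\lambda\phi$, both taken on $\cM$ at $\theta(\lambda,0)$. Differentiating the equation $\nabla\Psi=0$ in $\xi$ shows that $\tau'(0)=JG^{-1}J^{\mathsf T}$. Here $G$ is positive definite and $J$ is surjective, so $\tau'(0)$ is invertible. By the inverse function theorem, the vectors $\tau(\xi)$ cover an open set on which $\xi$, and hence $\theta(\lambda,\xi)$, is an analytic function of $\tau$.
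\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ergm}]
For $\cF=\{C_4,K_{1,4}\}$, apply \eqref{eq:max} with $q=2N$. The vectors $\beta=(\lambda,-\lambda\gamma)$ with $(\lambda,\gamma)\in\Omega$ form an open set. In the second case, $\phi=c_0+c\cdot t_\cF$ for some $c_0\in\RR$ and $c\in\RR^\cF$. Apply Lemma \ref{lem:tie} with $2^L\geq N$, and take the open ball of vectors $\beta=\xi-\lambda c$ with $|\xi|<1$.
\end{proof}

\end{document}
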